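\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{dfn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{ex}{Example}
\newtheorem{coro}{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\ma}{\mathcal A}
\newcommand{\ml}{\mathcal L}
\newcommand{\calU}{\mathcal U}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hist}{\mathrm{Hist}}
\newcommand{\perm}{\mathrm{Perm}}
\newcommand{\conv}{\mathrm{CH}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{The Smoothed Possibility of Anonymous and Neutral Voting:\\ Exact Asymptotics and Any Number of Alternatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen Xia's smoothed ANR theorem, which bounds the likelihood that an optimal resolute voting rule violates anonymity or neutrality when an adversary chooses the distributions of $n$ independent votes over $m$ alternatives. Under the original assumptions, namely fixed $m$ and a closed, strictly positive model, we prove that the likelihood is either zero or $(K+o(1))\rho^n n^{-(1-1/l)m!/2}$, and we determine $K$, $\rho$, and $l$. We then remove all of these assumptions. For every $m$, every $n\ge3$, and every model, the likelihood is at most $Ce^{-D_n/40}$, where $C$ is an absolute constant and $D_n$ is an explicit measure of the noise. For neutral models it is at least $e^{-4\ell D_n}$, where $\ell$ depends only on $m$ and $n$ and is at most $6$ whenever $6\mid n$. Consequently, we obtain a necessary and sufficient condition on a neutral model for the impossibility to vanish. The main tool is a dimension-free inequality for the symmetric values of a Poisson multinomial variable.
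\end{abstract}

\section{Introduction}

A voting rule is expected to treat agents equally ({\em anonymity}), to treat alternatives equally ({\em neutrality}), and to name one winner ({\em resolvability}). The {\em ANR impossibility} says that these demands can conflict. Suppose three agents report $a\succ b\succ c$, $b\succ c\succ a$, and $c\succ a\succ b$. Rotating the names of the alternatives leaves the multiset of votes unchanged, so anonymity keeps the winner in place, while neutrality requires it to move. Moulin~\cite{Moulin} determined the numbers of alternatives $m$ and agents $n$ for which such a conflict exists.

Xia~\cite{Xia20} asked how likely the conflict is, in the spirit of smoothed analysis~\cite{ST}. An adversary assigns to each agent a distribution from a set $\Pi$, and the votes are drawn independently. Let $V_n$ denote the probability that the best resolute rule violates anonymity or neutrality against the best adversary. Theorem~2 of~\cite{Xia20} assumes that $m$ is fixed and that $\Pi$ is closed and strictly positive. It shows that $V_n$ is either $\exp(-\Omega(n))$ or $O(n^{-(1-1/l)m!/2})$ for a certain integer $l\ge2$, with lower bounds of the same form for infinitely many $n$. The general theorem in~\cite{Xia21} extends this classification to every $n$.

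These results leave two gaps. First, they identify neither the exponential rate nor the leading constant. Second, the hidden constants depend on $m$ and on the probability of the least likely ranking, and this dependence dominates when there are fewer agents than rankings. For example, with $m=10$ and $n=1000$ uniformly random votes, the rate $n^{-m!/4}$ equals $10^{-2721600}$, whereas $V_n\ge(10!)^{-500}>10^{-3300}$. Noise that only changes a ranking locally is not covered at all. This leads to the following question.

\begin{center}
{\bf Exactly how likely is the ANR impossibility, and how much noise makes it vanish?}
\end{center}

\head{Our Contributions.} Our first theorem settles the asymptotics in the original setting.

\medskip\noindent{\sc Theorem~\ref{thm:exact}.} {\bf (Exact asymptotics, informally put).} {\em Under the assumptions of~\cite{Xia20}, either $V_n=0$ or $V_n=(K+o(1))\rho^n n^{-(1-1/l)m!/2}$, where $K$, $\rho$, and $l$ are given by formulas that depend on $n$ only through $\gcd(n,m!)$.}

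\medskip
The polynomial and exponential cases are thus the cases $\rho=1$ and $\rho<1$ of one formula. The next two theorems allow any $m$ and assume neither positivity nor closedness. Let $\ell$ be the least order of a symmetry group that can cause the conflict for the given $m$ and $n$. Let $e^{-H_k}$ be the supremum of the probabilities that the adversary can give to a single histogram of $k$ votes.

\medskip\noindent{\sc Theorem~\ref{thm:entropy}.} {\bf (Entropy bounds, informally put).} {\em For every model, $V_n$ is at most $e^{-(1-1/\ell)H}$ times a polynomial in $H$ that depends only on $\ell$, where $H=H_{\lfloor0.99n\rfloor}$. For every neutral model, $V_n\ge e^{-\ell H_{n/\ell}}$.}

\medskip
Neither of the coefficients $1-1/\ell$ and $\ell$ can be improved when $\ell$ is prime. We also evaluate $H_n$ up to absolute constants. Write $p_1\ge p_2\ge\cdots$ for the probabilities of the rankings under $\mu\in\Pi$, padded with zeros, and define
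\begin{equation}\label{eq:D}
D_n=\inf_{\mu\in\Pi}\Big[\sum_{i\ge2}\log(1+np_i)+n\log\frac1{p_1+\cdots+p_n}\Big].
\end{equation}

\noindent{\sc Theorem~\ref{thm:explicit}.} {\bf (Explicit bounds, informally put).} {\em For all $m$ and all $n\ge3$, every model has $V_n\le Ce^{-D_n/40}$ with $C$ absolute, and every neutral model has $V_n\ge e^{-4\ell D_n}$.}

\medskip
In particular, whenever the conflict exists, its likelihood under a neutral model vanishes if and only if the expected number of agents who miss their most likely ranking tends to infinity against every adversary. This holds however fast $m$ grows (Corollary~\ref{coro}).

\head{Proof Techniques.} Theorem~\ref{thm:exact} uses exponential tilting and a local limit theorem. Both are classical, and the point is that, for each symmetry group, one tilt works against all choices of the adversary. These methods break down when $m!$ exceeds $n$ or the noise is degenerate. For that range we prove that, for any permutation group $U$, the $|U|$-th roots of the probabilities of the $U$-invariant histograms sum to at most $1$ (Lemma~\ref{lem:root}). A union bound over all $U$ would reintroduce $m$. We avoid it by showing that histograms that differ in only $s$ coordinates have essentially only $(s+1)^2$ possible symmetries (Lemma~\ref{lem:local}).

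\subsection{Related Work and Discussions}

\noindent{\bf Smoothed social choice.} The closest results are~\cite[Theorem~2]{Xia20} and~\cite[Theorem~2]{Xia21}. The latter already yields the exponent of $n$ in the case $\rho=1$ of Theorem~\ref{thm:exact}, and we do not claim that part. Flanigan, Halpern, and Psomas~\cite{FHP} drew attention to the cost of strict positivity. They made the dependence on the least probability explicit, and they obtained bounds without it for particular rules under Mallows noise. To our knowledge, no earlier work gives the exponential rate or the leading constant of $V_n$, or two-sided bounds that are uniform in $m$ and $\Pi$. We do not revisit the theorem on Condorcet's paradox in~\cite{Xia20}.

\head{Optimal rules.} The group-theoretic view of the impossibility appears in~\cite{DG,BG,Xia20}. Xia~\cite{Xia23} gave a polynomial-time tie-breaking mechanism that preserves anonymity and neutrality at every profile where this is possible, and~\cite{Xia24} treats more general preferences. These works identify the optimal rules, and we determine how often they fail.

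\head{Other likelihood results.} Caizergues et al.~\cite{CDNPR} used the saddle-point method, the analytic counterpart of tilting, to obtain precise asymptotics for Condorcet winners under i.i.d.\ strictly positive votes and fixed $m$. Other events have been studied for many alternatives under uniformly random votes~\cite{Sauermann,LQWX}. Pointwise bounds for Poisson multinomial variables under strict positivity appear in~\cite{Xia20} and, with explicit constants, in~\cite{BHK}.

\head{Tools from elsewhere.} Lemma~\ref{lem:root} starts from the negative lattice condition, a known negative dependence property~\cite{BBL}. We include a proof of it by the standard switching of alternating paths in matchings (cf.~\cite{HL}), and the sorting step after it is a form of Lorentz's rearrangement inequality~\cite{Lorentz}. Lemma~\ref{lem:local} relies on the connectivity theorem of Watkins and Mader~\cite{Watkins,Mader}. The use of Fourier inversion with H\"older's inequality in Lemma~\ref{lem:D} is standard in Littlewood--Offord theory~\cite{Halasz}.

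\section{Preliminaries}

\noindent{\bf Basic Setting.} Let $\ma=[m]$ with $m\ge2$, and let $\ml$ be the set of the $m!$ rankings of $\ma$. A {\em profile} is a vector $P=(R_1,\ldots,R_n)\in\ml^n$. Its {\em histogram} $\hist(P)\in\Z_{\ge0}^{\ml}$ records how often each ranking occurs. A resolute rule $r:\ml^n\to\ma$ is {\em anonymous at $P$} if $r(P')=r(P)$ whenever $\hist(P')=\hist(P)$. It is {\em neutral at $P$} if $r(\sigma P)=\sigma(r(P))$ for every permutation $\sigma$ of $\ma$. Logarithms are natural unless a base is shown.

\head{Symmetries.} A vector $x$ indexed by $\ml$ is {\em $\sigma$-invariant} if $x(\sigma R)=x(R)$ for all $R$. These permutations $\sigma$ form a group $\perm(x)$, and we write $\perm(P)=\perm(\hist(P))$. For any two rankings, exactly one permutation maps the first to the second. Hence all orbits of a group $U$ on $\ml$ have size $|U|$, and $|\perm(P)|$ divides $n$.

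A group {\em covers} $\ma$ if no alternative is fixed by all of its elements. Let $\calU_{m,n}$ be the set of covering groups whose order divides $n$. It depends on $n$ only through $\gcd(n,m!)$. When it is non-empty, let
\[
\ell=\ell(m,n)=\min\{|U|:U\in\calU_{m,n}\}.
\]
Permutations whose cycles have lengths $2$ or $3$ show that $\ell=2$ if $m$ and $n$ are even, and that $\ell\le6$ for every $m$ if $6\mid n$.

\head{Preference Models.} A {\em model} is a non-empty set $\Pi$ of distributions over $\ml$, with convex hull $\conv(\Pi)$. We denote distributions by $\mu$ and keep $\pi$ for the circle constant. The model is {\em strictly positive} if all probabilities of all its members are at least some $\epsilon>0$. It is {\em closed} if it is a closed subset of $\mathbb R^{\ml}$, and {\em neutral} if it is preserved by renaming the alternatives. {\em Impartial Culture (IC)} is the model that contains only the uniform distribution. For $\vec\mu\in\Pi^n$, $\Pr_{\vec\mu}$ refers to independent votes $R_j\sim\mu_j$.

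\begin{dfn}[\bf Smoothed likelihood of the ANR impossibility]
$V_n$ is the minimum, over resolute rules $r$, of $\sup_{\vec\mu\in\Pi^n}\Pr_{\vec\mu}(r\text{ is not both anonymous and neutral at }P)$.
\end{dfn}

We use the following fact from Steps 1 and 2 in the proof of~\cite[Theorem~2]{Xia20}; see also~\cite{Xia23}. If $\perm(P)$ covers $\ma$, then every resolute rule violates anonymity or neutrality at $P$. Moreover, there is a rule that satisfies both at all other profiles. Therefore
\begin{equation}\label{eq:V}
V_n=\sup_{\vec\mu\in\Pi^n}\Pr\nolimits_{\vec\mu}\big(\perm(P)\text{ covers }\ma\big).
\end{equation}
In particular, $V_n=0$ if $\calU_{m,n}=\emptyset$.

\begin{dfn}[\bf Smoothed min-entropy]
For $k\ge1$, let $Q_k=\sup_{\vec\mu\in\Pi^k}\max_x\Pr_{\vec\mu}(\hist(P)=x)$. Let $Q_0=1$ and $H_k=-\log Q_k$.
\end{dfn}

Conditioning on one vote gives $H_k\le H_{k+1}$. Joining two electorates gives $H_{k+k'}\le H_k+H_{k'}$.

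\section{The Main Technical Lemmas}

The first lemma handles a given symmetry group. It makes no assumption on the distributions, which may even be point masses. It therefore remains available after conditioning on some of the votes.

\begin{lem}[\bf Main technical lemma]\label{lem:root}
Let $X$ be the histogram of finitely many independent votes, and let $U$ be a permutation group over $\ma$. Then
\[
\sum_{x\text{ is $U$-invariant}}\Pr(X=x)^{1/|U|}\le1.
\]
Consequently, $\Pr(X\text{ is $U$-invariant})\le\big(\max_x\Pr(X=x)\big)^{1-1/|U|}$.
\end{lem}

Equality can hold in the first inequality. Take any electorate whose votes lie in a fixed set of orbit representatives, and join its $|U|$ images under $U$. Then $X$ consists of $|U|$ independent copies of one histogram, and it is invariant exactly when the copies agree. The lemma says that the dependence among the coordinates of a general $X$ cannot increase the sum. The proof is in Appendix~\ref{app:root}.

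The second lemma limits the number of groups that need to be considered.

\begin{lem}[\bf Localization of symmetries]\label{lem:local}
Let $\mathcal F$ be a set of histograms that all agree outside a set $S$ of $s$ rankings. There is a set $L$ of at most $(s+1)^2$ permutations such that $\perm(x)\subseteq L$ for all $x\in\mathcal F$ with at most one exception.
\end{lem}

The bound involves neither $m$ nor $n$. The idea is that many distinct symmetries generate a highly connected Cayley graph, which forces the common part of the histograms to be symmetric by itself. A symmetry must then map some point of $S$ into $S$. The proof is in Appendix~\ref{app:local}.

\section{Smoothed ANR (Im)possibility: Exact Asymptotics}

In this section $m$ is fixed and $\Pi$ is closed and strictly positive. The exponential rate measures how close $\conv(\Pi)$ comes to a symmetric distribution.

\begin{dfn}[\bf Affinity]
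For a permutation group $U$, let
\[
G_U\mu(R)=\Big(\prod_{\sigma\in U}\mu(\sigma R)\Big)^{1/|U|}
\qquad\text{and}\qquad
\rho_U=\max_{\mu\in\conv(\Pi)}\sum_{R\in\ml}G_U\mu(R).
\]
\end{dfn}

By the AM--GM inequality, $0<\rho_U\le1$, and $\rho_U=1$ exactly when $\conv(\Pi)$ contains a $U$-invariant distribution. The leading constant requires a little more notation.

\begin{dfn}[\bf Tilting and balanced mixtures]\label{dfn:tilt}
Let $|U|\ge2$. Fix a maximizer $\mu_U$ in the definition of $\rho_U$, and put $w_U(R)=G_U\mu_U(R)/\mu_U(R)$. For $\mu\in\Pi$, let
\[
M_U(\mu)=\sum_R\mu(R)w_U(R)\qquad\text{and}\qquad\mu^U(R)=\frac{\mu(R)w_U(R)}{M_U(\mu)}.
\]
Choose a representative $R_O$ of each orbit $O$ of $U$ on $\ml$. Let $A_U$ be the linear map that sends $x\in\mathbb R^{\ml}$ to the vector of the $d_U=(1-1/|U|)m!$ differences $x(R)-x(R_O)$ with $R\in O\setminus\{R_O\}$. Let $b_U(\mu)$ and $\Sigma_U(\mu)$ be the mean and the covariance matrix of $A_Ue_R$ for $R\sim\mu^U$, where $e_R$ is the unit vector of $R$.

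For a probability measure $\lambda$ on $\Pi$, let $M_U(\lambda)$, $b_U(\lambda)$, and $\Sigma_U(\lambda)$ denote the $\lambda$-averages of these functions. We call $\lambda$ {\em $U$-balanced} if $M_U(\lambda)=\rho_U$ and $b_U(\lambda)=0$.
\end{dfn}

\begin{thm}[\bf Exact asymptotics]\label{thm:exact}
Fix $m\ge2$ and a closed, strictly positive model $\Pi$. Let $n\to\infty$ with $\gcd(n,m!)$ fixed and $\calU_{m,n}\ne\emptyset$. Let $\rho=\max_{U\in\calU_{m,n}}\rho_U$, let $l$ be the least order of a group that attains this maximum, and let $\calU^*$ be the set of maximizers of order $l$. Then
\[
V_n=(K+o(1))\,\rho^{\,n}\,n^{-\frac{l-1}{2l}m!},
\qquad\text{where}\qquad
K=\sup_\lambda\sum_{\substack{U\in\calU^*:\\ \lambda\text{ is $U$-balanced}}}\frac{l}{\sqrt{\det(2\pi\Sigma_U(\lambda))}},
\]
and $0<K<\infty$.
\end{thm}

Theorem~2 of~\cite{Xia20} follows. If no covering group fixes a point of $\conv(\Pi)$, then $\rho<1$ always. Otherwise, let $l_{\min}$ be the least order of such a group. For multiples $n$ of $m!$ we have $\rho=1$ and $l=l_{\min}$, and for other $n$ we have $V_n=0$, $\rho<1$, or $l\ge l_{\min}$. The measure $\lambda$ describes the proportions in which the adversary uses the members of $\Pi$. The proof is in Appendix~\ref{app:exact}.

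\begin{ex}
Under IC we have $\rho=1$ and $l=\ell(m,n)$. The matrix $m!\,\Sigma_U=A_UA_U^\top$ is block diagonal, with $m!/l$ blocks of determinant $l$. For even $m$ and $n$, the set $\calU^*$ consists of $(m-1)!!$ groups of order two, so
\[
V_n\sim2\,(m-1)!!\,\Big(\frac{m!}{4\pi n}\Big)^{m!/4}.
\]
For an exponential case, let $m=3$ and let $\Pi$ contain a single Mallows distribution with dispersion $\varphi\in(0,1)$. That is, a ranking with $i$ inversions relative to the center has probability proportional to $\varphi^i$. The two orbits of the cyclic group have inversion numbers $0,2,2$ and $1,1,3$. For $3\mid n$ we obtain
\[
V_n\sim\frac{9(1+\varphi^{1/3})^2}{4\pi^2\varphi^{1/3}\,n^2}\left(\frac{3(\varphi^{4/3}+\varphi^{5/3})}{(1+\varphi)(1+\varphi+\varphi^2)}\right)^{n}.
\]
\end{ex}

\section{Smoothed ANR (Im)possibility for Any Number of Alternatives}

From now on $m$ and $\Pi$ are arbitrary and may depend on $n$. We have not optimized the numerical constants.

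\begin{thm}[\bf Entropy bounds]\label{thm:entropy}
Let $m\ge2$, let $n\ge2$, and let $\Pi$ be any model.

\smallskip\noindent{\bf Smoothed possibility.} Let $2\le l\le n$ be an integer, $\alpha=1-1/l$, and $g=\lceil\log_2l\rceil$. For every $\vec\mu\in\Pi^n$ and every integer $t$ with $g+1\le t\le n$,
\begin{align}
\Pr\nolimits_{\vec\mu}(|\perm(P)|\ge l)&\le n^g\exp(-\alpha H_{n-g-1}),\label{eq:first}\\
\Pr\nolimits_{\vec\mu}(|\perm(P)|\ge l)&\le\big(32g\lceil n/t\rceil(1+H_{n-t})\big)^{6g}\exp(-\alpha H_{n-t}).\label{eq:second}
\end{align}
In particular, both right-hand sides bound $V_n$ whenever $2\le l\le\ell(m,n)$.

\smallskip\noindent{\bf Smoothed impossibility.} If $\Pi$ is neutral and $\calU_{m,n}\ne\emptyset$, then $V_n\ge\exp(-\ell H_{n/\ell})$.
\end{thm}

The proof is in Appendix~\ref{app:entropy}. Bound~\eqref{eq:first} suffices when the entropy is much larger than $\log n$. Bound~\eqref{eq:second}, with $t$ proportional to $n$, also applies when the entropy grows arbitrarily slowly.

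The case $l=2$ bounds the probability of any symmetry at all. At a profile without symmetries, the polynomial-time mechanism of~\cite{Xia23} breaks the ties of any anonymous and neutral correspondence without violating either axiom. The bounds for $l=2$ therefore hold for plurality, Borda, and every other such correspondence combined with that mechanism.

\begin{ex}[\bf The coefficients are optimal]
Let $l$ be a prime, $m$ a multiple of $l$, and $n>1$ a power of $l$, so that $\ell(m,n)=l$.

Under IC, as $n\to\infty$, Stirling's formula gives $H_{\lfloor cn\rfloor}\sim\frac{m!-1}2\log n$ for fixed $c>0$, and Theorem~\ref{thm:exact} gives $-\log V_n\sim\alpha\frac{m!}2\log n$. Since $m$ can be arbitrarily large, $\alpha$ cannot be replaced by a larger constant.

Next, fix $n$ and $\eta\in(0,1)$, and let $m\to\infty$. Each agent reports a ranking chosen by the adversary with probability $1-\eta$, and a uniformly random ranking otherwise. Suppose that agent $i$ is resampled. A non-identity symmetry maps $R_i$ to some $R_j$ with $j\ne i$, and its order divides $n$. For each $j$, the permutation that maps $R_i$ to $R_j$ is uniform, so its cycle through alternative $1$ has length at most $n$ with probability at most $n/m$. Thus $V_n\le(1-\eta)^n+n^2/m$, while $\exp(-lH_{n/l})\ge(1-\eta)^n$. The lower bound is therefore attained in the limit.
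\end{ex}

To apply Theorem~\ref{thm:entropy} we need the size of $H_n$. It can be read off from the individual distributions through the quantity $D_n$ in~\eqref{eq:D}.

\begin{lem}\label{lem:D}
For every $m$, every $n\ge1$, and every model, $D_n/5\le H_n\le4D_n$.
\end{lem}

\begin{thm}[\bf Explicit bounds]\label{thm:explicit}
There is an absolute constant $C$ such that the following holds for all $m\ge2$, all $n\ge3$, and every model $\Pi$.

\smallskip\noindent{\bf Smoothed possibility.} $V_n\le C\exp(-D_n/40)$.

\smallskip\noindent{\bf Smoothed impossibility.} If $\Pi$ is neutral and $\calU_{m,n}\ne\emptyset$, then $V_n\ge\exp(-4\ell D_n)$.
\end{thm}

The proofs are in Appendices~\ref{app:D} and~\ref{app:explicit}. For example, if $6\mid n$, then every neutral model over any number of alternatives satisfies
\[
e^{-24D_n}\le V_n\le Ce^{-D_n/40}.
\]

Neither of the two remaining hypotheses, neutrality and $n\ge3$, can be dropped. If $\Pi$ consists of one point mass, then $D_n=0$ and $V_n=0$. For $n=2$, identify $\ma$ with $\Z_2^k$ and let $\Pi$ consist of the uniform distribution on one orbit of the translations. Any two distinct votes are exchanged by a translation, so $V_2=1-1/m$, although $D_2\ge2\log(m/2)$.

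\begin{coro}\label{coro}
Let $\Pi$ be neutral, let $\calU_{m,n}\ne\emptyset$, and let $p=\sup_{\mu\in\Pi}\max_R\mu(R)$.
\begin{itemize}
\item[(a)] {\bf Threshold.} Let $n\to\infty$, with $m$ and $\Pi$ depending arbitrarily on $n$. Then $V_n\to0$ if and only if $n(1-p)\to\infty$.
\item[(b)] {\bf Mallows noise.} Fix $\varphi\in(0,1)$. Let $\Pi$ consist of the Mallows distributions with any center and any dispersion in $[\varphi,1]$. Then $V_n=\exp(-\Theta(nm))$ for $3\le n\le(1+\varphi)^{(m-1)/4}$, with constants that depend only on $\varphi$.
\item[(c)] {\bf Diffuse noise.} If $n\to\infty$, $n=(m!)^{o(1)}$, and $p=(m!)^{-1+o(1)}$, then $V_n=(m!)^{-(1-1/\ell+o(1))n}$.
\end{itemize}
\end{coro}

Part (c) covers IC. It also covers the Plackett--Luce model in which all ratios of weights are at most a constant $\kappa$, because then $p\le\kappa^m/m!$. Compared with Theorem~\ref{thm:exact}, the roles of $n$ and $m!$ are exchanged.

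\section{Future Work}

Three questions remain. (1) The exponents in Theorem~\ref{thm:explicit} differ by a factor of order $\ell$, which is unbounded for some pairs $(m,n)$, and the lower bound requires neutrality. Is there a formula that combines $\rho$ and $D_n$ and is accurate up to absolute constants for all models? (2) Can the polynomial factor in~\eqref{eq:second} be removed? (3) What happens for approval ballots and truncated rankings, where a non-identity permutation can fix a vote?

\appendix

\section{Appendix: Proof of Lemma~\ref{lem:root}}\label{app:root}

Let the votes have distributions $\mu_1,\ldots,\mu_n$, and let $l=|U|$. For $B\subseteq\ml$ and $x\in\Z_{\ge0}^B$, let $p_B(x)$ be the probability that the restriction of $X$ to $B$ equals $x$. We write $\vee$ and $\wedge$ for the coordinatewise maximum and minimum. The proof has three steps.

\head{Step 1. The negative lattice condition.}

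\begin{claim}\label{claim:nlc}
For all $B$, $x$, and $y$, we have $p_B(x\vee y)\,p_B(x\wedge y)\le p_B(x)\,p_B(y)$.
\end{claim}

\begin{proof}
Define the set of {\em slots} $T_x=\{(R,i):R\in B,\ 1\le i\le x(R)\}$. Then $T_{x\vee y}=T_x\cup T_y$ and $T_{x\wedge y}=T_x\cap T_y$. A {\em $T$-matching} is a matching between slots and agents in which the set of matched slots is exactly $T$. Its weight is a product with one factor for each agent $j$. The factor is $\mu_j(R)$ if $j$ is matched to a slot $(R,i)$, and it is $\mu_j(\ml\setminus B)$ if $j$ is unmatched. The total weight of all $T_x$-matchings is $x!\,p_B(x)$, where $x!=\prod_Rx(R)!$.

Overlay a red $(T_x\cup T_y)$-matching and a blue $(T_x\cap T_y)$-matching. The components of the resulting multigraph are alternating paths and cycles. Each slot in $T_y\setminus T_x$ has a red edge only, so it is an end of a path. Walking along this path, we enter agents by red edges and slots by blue edges. A slot with a blue edge lies in $T_x\cap T_y$, so it also has a red edge. Hence the path ends at an agent, and all of its slots except the first lie in $T_x\cap T_y$.

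Exchange the two colors on all these paths. The result is a red $T_x$-matching and a blue $T_y$-matching. Every agent keeps its incident edges, so the product of the two weights is unchanged. The operation is injective, because the uncolored multigraph determines the recolored paths. The claim follows, since $(x\vee y)!\,(x\wedge y)!=x!\,y!$.
\end{proof}

\head{Step 2. One orbit.}

\begin{claim}\label{claim:orbit}
Let $f:\Z_{\ge0}^l\to\mathbb R_{\ge0}$ have finite support and satisfy $f(u\vee v)f(u\wedge v)\le f(u)f(v)$ for all $u,v$. Then $\sum_{c\ge0}f(c\vec1)^{1/l}\le\big(\sum_zf(z)\big)^{1/l}$.
\end{claim}

\begin{proof}
Given $z=(z_1,\ldots,z_l)$, form the matrix whose rows are the cyclic shifts $z^{(1)},\ldots,z^{(l)}$ of $z$. Each column is a rearrangement of $z$. Replacing two consecutive rows $u,v$ by $u\wedge v,u\vee v$ does not increase the product of $f$ over the rows. Performing these replacements in the fixed order of bubble sort sorts all columns at once. The rows then become $z_1\vec1,\ldots,z_l\vec1$ in some order. Together with the AM--GM inequality, this gives
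\[
\prod_{i=1}^lf(z_i\vec1)^{1/l}\le\prod_{i=1}^lf(z^{(i)})^{1/l}\le\frac1l\sum_{i=1}^lf(z^{(i)}).
\]
Summing over $z$ yields $\big(\sum_cf(c\vec1)^{1/l}\big)^l\le\sum_zf(z)$.
\end{proof}

\head{Step 3. All orbits.} Let $O_1,\ldots,O_N$ be the orbits of $U$ on $\ml$, and let $B_i=O_1\cup\cdots\cup O_i$. Fix $y\in\Z_{\ge0}^{B_{i-1}}$. By Claim~\ref{claim:nlc}, the function $z\mapsto p_{B_i}(y,z)$ satisfies the hypothesis of Claim~\ref{claim:orbit}. Hence
\[
\sum_{c\ge0}p_{B_i}(y,c\vec1)^{1/l}\le p_{B_{i-1}}(y)^{1/l}.
\]
A histogram is $U$-invariant exactly when it is constant on every orbit. Summing out the orbits in the order $O_N,\ldots,O_1$ bounds the sum in the lemma by $p_\emptyset^{1/l}=1$. For the second assertion, write $\Pr(X=x)=\Pr(X=x)^{1-1/l}\Pr(X=x)^{1/l}$ and bound the first factor by its maximum. \qed

\section{Appendix: Proof of Lemma~\ref{lem:local}}\label{app:local}

We use the theorem of Watkins and Mader~\cite{Watkins,Mader} in the form of~\cite[Theorem~3.4.2]{GR}: {\em a finite connected vertex-transitive graph of degree $d$ remains connected after the deletion of fewer than $2(d+1)/3$ vertices.}

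Let $\Gamma$ be the set of non-identity permutations that belong to $\perm(x)$ for some $x\in\mathcal F$. If $|\Gamma|\le2s$, then we take $L$ to be $\Gamma$ together with the identity.

Suppose $|\Gamma|>2s$. The set $\Gamma$ is closed under inversion. Let $W$ be the group that it generates, and consider the graph on $\ml$ that joins $R$ to $\sigma R$ for every $\sigma\in\Gamma$. Its components are the orbits of $W$. Each component is isomorphic to the Cayley graph of $W$ with respect to $\Gamma$, so it is vertex-transitive of degree $|\Gamma|$. Therefore each component remains non-empty and connected after the deletion of $S$.

Let $f$ be the common restriction of the members of $\mathcal F$ to $\ml\setminus S$. If $\sigma\in\Gamma$ and $R,\sigma R\notin S$, then $f(R)=f(\sigma R)$, because some member of $\mathcal F$ is $\sigma$-invariant. Thus $f$ is constant on what remains of each component, and it extends to a $W$-invariant vector $x^*$ on $\ml$.

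Let $x\in\mathcal F$ with $x\ne x^*$, and let $\sigma\in\perm(x)\subseteq W$. The vector $x-x^*$ is non-zero, supported in $S$, and $\sigma$-invariant. Hence $\sigma R=R'$ for some $R,R'\in S$. Each pair $(R,R')$ determines $\sigma$, so we can take $L$ to be the set of these at most $s^2$ permutations. \qed

\section{Appendix: Proof of Theorem~\ref{thm:exact}}\label{app:exact}

Let $X=\hist(P)$, and let $E_U$ be the event that $X$ is $U$-invariant, that is, $A_UX=0$. All error terms below are uniform over $\vec\mu\in\Pi^n$. The proof has four steps.

\head{Step 1. A common tilt.} Fix $U\in\calU_{m,n}$. The function $\mu\mapsto\sum_RG_U\mu(R)$ is differentiable on the positive orthant, and its gradient at $\mu_U$ is $w_U$. Since $\mu_U$ maximizes it over the convex set $\conv(\Pi)$,
\begin{equation}\label{eq:M}
M_U(\mu)=w_U\cdot\mu\le w_U\cdot\mu_U=\rho_U\qquad\text{for all }\mu\in\Pi.
\end{equation}
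The product of $w_U$ over each orbit is $1$. So $\prod_jw_U(R_j)=1$ for every profile in $E_U$, and
\begin{equation}\label{eq:tilt}
\Pr\nolimits_{\vec\mu}(E_U)=\Big(\prod_{j=1}^nM_U(\mu_j)\Big)\Pr\nolimits_{(\mu_1^U,\ldots,\mu_n^U)}(E_U).
\end{equation}

A $U$-balanced measure exists. Indeed, write $\mu_U$ as the mean of a finitely supported measure $\lambda$ on $\Pi$. Then $M_U(\lambda)=\rho_U$, so by~\eqref{eq:M} every atom $\mu$ of $\lambda$ has $M_U(\mu)=\rho_U$. The $\lambda$-average of $\mu^U$ is therefore $G_U\mu_U/\rho_U$. This vector is $U$-invariant, which gives $b_U(\lambda)=0$.

\head{Step 2. A uniform local limit theorem.} Let $\lambda_n$ be the empirical measure of $\mu_1,\ldots,\mu_n$. Write $b=b_U(\lambda_n)$, $\Sigma=\Sigma_U(\lambda_n)$, and $d=d_U$. We claim that
\begin{equation}\label{eq:llt}
\Pr\nolimits_{(\mu_1^U,\ldots,\mu_n^U)}(E_U)=\frac{|U|\,n^{-d/2}}{\sqrt{\det(2\pi\Sigma)}}\Big(e^{-nb^\top\Sigma^{-1}b/2}+o(1)\Big).
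\end{equation}
The argument is the usual one~\cite{BR}. We include it to identify the lattice and to verify uniformity.

The vectors $A_Ue_R$ are the $d$ unit vectors and, for each orbit, minus the sum of $|U|-1$ unit vectors. All of them have coordinate sum $1$ modulo $|U|$. Their differences generate the lattice $\Lambda$ of integer vectors whose coordinate sum is divisible by $|U|$. This lattice has index $|U|$ in $\Z^d$, and it contains $A_UX$ because $|U|$ divides $n$.

All tilted probabilities are at least some $\epsilon'>0$. As $\Lambda$ has full rank, the eigenvalues of every $\Sigma_U(\lambda)$ lie in a fixed compact subset of $(0,\infty)$. The characteristic function $\phi_j$ of $A_Ue_R$ for $R\sim\mu_j^U$ satisfies
\[
|\phi_j(\xi)|^2\le1-\epsilon'^2\sum_{R,R'}\big(1-\cos(\xi\cdot A_U(e_R-e_{R'}))\big).
\]
On the torus $(\mathbb R/2\pi\Z)^d$, the sum vanishes exactly on the set $T$ of the $|U|$ points with $\xi\cdot\Lambda\subseteq2\pi\Z$, and its Hessian is positive definite at these points. Hence $|\phi_j(\xi)|\le\exp(-c\,\mathrm{dist}(\xi,T)^2)$ for a constant $c>0$. Moreover, $\prod_j\phi_j$ is invariant under translation by $T$, because $A_UX\in\Lambda$. By Fourier inversion, for a small fixed $\delta>0$ the left side of~\eqref{eq:llt} equals
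\[
\frac{|U|\,n^{-d/2}}{(2\pi)^d}\int_{|u|\le\delta\sqrt n}\ \prod_j\phi_j(u/\sqrt n)\,du+O(e^{-c\delta^2n}).
\]
The summands $A_Ue_R$ are bounded. So for each fixed $u$, Taylor expansion shows that the integrand differs from $\exp(i\sqrt n\,b\cdot u-u^\top\Sigma u/2)$ by $O(n^{-1/2})$, uniformly in $\vec\mu$. Both functions have modulus at most $e^{-c'|u|^2}$ for a constant $c'>0$. By dominated convergence, the integral differs by $o(1)$ from the integral of the second function over $\mathbb R^d$. Evaluating this Gaussian integral gives~\eqref{eq:llt}.

\head{Step 3. Reduction to $\calU^*$.} Put $a_n=\rho^nn^{-(1-1/l)m!/2}$. By~\eqref{eq:M}--\eqref{eq:llt}, $\Pr_{\vec\mu}(E_U)=O(\rho_U^nn^{-d_U/2})$. This is $o(a_n)$ for each $U\in\calU_{m,n}\setminus\calU^*$, since either $\rho_U<\rho$, or $\rho_U=\rho$ and $|U|>l$.

Two distinct groups $U,U'\in\calU^*$ generate a covering group $W$ of order greater than $l$, and $E_U\cap E_{U'}=E_W$. This event is empty if $|W|$ does not divide $n$, and it has probability $o(a_n)$ otherwise. The event in~\eqref{eq:V} is the union of the $E_U$ over $U\in\calU_{m,n}$. The Bonferroni inequalities therefore give
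\begin{equation}\label{eq:sum}
\Pr\nolimits_{\vec\mu}(\perm(P)\text{ covers }\ma)=\sum_{U\in\calU^*}\Pr\nolimits_{\vec\mu}(E_U)+o(a_n).
\end{equation}

\head{Step 4. The optimal adversary.} Step 1 gives $K>0$, and the eigenvalue bounds give $K<\infty$.

For the upper bound, take any sequence of choices $\vec\mu\in\Pi^n$. As $\Pi$ is compact, every subsequence has a further subsequence along which $\lambda_n$ converges weakly to some $\lambda$. The functions $M_U$, $b_U$, and $\Sigma_U$ are continuous on $\Pi$, so their averages converge. For each $U\in\calU^*$ there are three cases.
\begin{itemize}
\item If $M_U(\lambda)<\rho$, then $\prod_jM_U(\mu_j)\le M_U(\lambda_n)^n=o(\rho^n)$, so $\Pr_{\vec\mu}(E_U)=o(a_n)$.
\item If $b_U(\lambda)\ne0$, then the exponential in~\eqref{eq:llt} tends to zero, so again $\Pr_{\vec\mu}(E_U)=o(a_n)$.
\item Otherwise $\lambda$ is $U$-balanced, and $\limsup\Pr_{\vec\mu}(E_U)/a_n\le l/\sqrt{\det(2\pi\Sigma_U(\lambda))}$ by~\eqref{eq:M}--\eqref{eq:llt}.
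\end{itemize}
By~\eqref{eq:V} and~\eqref{eq:sum}, $\limsup V_n/a_n\le K$.

For the lower bound, take any $\lambda$. By Carath\'eodory's theorem, we may replace it by a finitely supported measure with the same values of $M_U$, $b_U$, and $\Sigma_U$ for all $U\in\calU^*$. Assign an atom of $\lambda$ to every agent, so that each atom $\mu$ is used $n\lambda(\{\mu\})+O(1)$ times. Suppose that $\lambda$ is $U$-balanced, where $U\in\calU^*$. Then~\eqref{eq:M} forces $M_U(\mu_j)=\rho$ for every $j$. Also, $b_U(\lambda_n)=O(1/n)$ and $\Sigma_U(\lambda_n)\to\Sigma_U(\lambda)$. By~\eqref{eq:tilt} and~\eqref{eq:llt},
\[
\Pr\nolimits_{\vec\mu}(E_U)/a_n\to l\big/\sqrt{\det(2\pi\Sigma_U(\lambda))}.
\]
Substituting into~\eqref{eq:sum} and taking the supremum over $\lambda$ gives $\liminf V_n/a_n\ge K$. \qed

\section{Appendix: Proof of Theorem~\ref{thm:entropy}}\label{app:entropy}

Call a group {\em large} if its order is at least $l$. Every large group contains a large subgroup that is generated by $g$ elements, not necessarily distinct. To see this, add generators one at a time until the order reaches $l$, and note that each new generator at least doubles the order. We also note that $g+1\le l\le n$.

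\head{Proof of~\eqref{eq:first}.} Suppose that $\perm(P)$ is large, and let $\sigma_1,\ldots,\sigma_g$ generate a large subgroup of it. Each $\sigma_iR_1$ occurs in $P$, say $\sigma_iR_1=R_{j_i}$. There are $n^g$ possible tuples $(j_1,\ldots,j_g)$.

Fix one tuple and condition on $R_1,R_{j_1},\ldots,R_{j_g}$. This determines the $\sigma_i$ and the group $U$ that they generate. At least $n-g-1$ votes keep their original distributions, so every histogram has conditional probability at most $Q_{n-g-1}$. If $U$ is large, then Lemma~\ref{lem:root} bounds the conditional probability of $U$-invariance by $Q_{n-g-1}^\alpha$. A union bound over the tuples proves~\eqref{eq:first}.

\head{Proof of~\eqref{eq:second}.} Write $H=H_{n-t}$, $Q=e^{-H}$, and $\beta=\lceil n/t\rceil$. If $H\ge t$, then $n\le\beta H$, and~\eqref{eq:second} follows from~\eqref{eq:first} because $H_{n-g-1}\ge H$. So assume $H<t$, and put
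\[
k=\lceil H\rceil+1\qquad\text{and}\qquad r=8k\beta\le16\beta(1+H).
\]
We generate the profile in two stages. First, draw an $n\times r$ array $Z$ of independent rankings, where the entries of row $j$ have distribution $\mu_j$. Second, let each agent $j$ report the entry of row $j$ in an independent, uniformly random column. The profile has the required distribution, and its votes are independent given $Z$. Let
\[
q_Z=\max_x\Pr(\hist(P)=x\mid Z)\qquad\text{and}\qquad h_Z=-\log q_Z.
\]
Let $S$ be the set of rankings that occur in non-constant rows of $Z$, and let $s=|S|$.

\head{Step 1. $S$ is small: $s\le r^2h_Z$.} Scan the non-constant rows in order, and select a row if it contains a ranking that occurs in no previously selected row. The selected rows cover $S$, so at least $s/r$ rows are selected. Let $v_i$ be a new ranking in the $i$-th selected row.

Fix a histogram $x$, and condition on $Z$ and on the votes of the unselected agents. Reveal the selected votes in reverse order. When the $i$-th selected vote is revealed, none of the other unrevealed agents can report $v_i$. Hence $x(v_i)$ dictates whether this agent must report $v_i$. Its row contains $v_i$ and is non-constant, so either answer has probability at most $1-1/r$. Therefore $q_Z\le(1-1/r)^{s/r}\le e^{-s/r^2}$.

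\head{Step 2. A conditional bound.} Given $Z$, all possible histograms agree outside $S$. By Lemma~\ref{lem:local}, apart from one exceptional histogram, each possible histogram with a large symmetry group is invariant under one of at most $(s+1)^{2g}$ large groups. Lemma~\ref{lem:root} and Step 1 give
\begin{equation}\label{eq:cond}
\Pr(|\perm(P)|\ge l\mid Z)\le q_Z+(s+1)^{2g}q_Z^\alpha\le2r^{4g}(1+h_Z)^{2g}e^{-\alpha h_Z}.
\end{equation}

\head{Step 3. Revealing $Z$ costs little entropy: $\Pr(h_Z<H-3)\le Q$.} Run the second stage $k$ times independently on the same array, obtaining histograms $X^1,\ldots,X^k$. Then $\E q_Z^k\le\Pr(X^1=\cdots=X^k)$.

Call an agent {\em fresh} in round $a$ if it picks a column that it has not picked before, and let $F_a$ be the number of fresh agents. Condition on all column choices and on the votes before round $a$. The fresh votes of round $a$ are then independent with their original distributions, and the other votes of that round are determined. So for $a\ge2$, the event $X^a=X^1$ has conditional probability at most $Q_{F_a}$. It follows that
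\[
\E q_Z^k\le\E\prod_{a=2}^kQ_{F_a}.
\]
Given the earlier column choices, the agents fail to be fresh independently, each with probability at most $k/r\le t/(8n)$. The probability that at least $t$ of them fail is at most
\[
\binom nt\Big(\frac t{8n}\Big)^t\le(e/8)^t\le e^{-t}\le Q.
\]
Outside this event $Q_{F_a}\le Q$. Thus $Q_{F_a}$ has conditional expectation at most $2Q$, and $\E q_Z^k\le(2Q)^{k-1}$. By Markov's inequality and $k\ge H$,
\[
\Pr(q_Z>2e^2Q)\le\frac{e^{-2k}}{2Q}\le Q.
\]
This completes the step, since $2e^2<e^3$.

\head{Step 4. Averaging.} If $h_Z=H-3+y$ with $y\ge0$, then
\[
1+h_Z\le(1+H)(1+y)\le4g(1+H)e^{y/(4g)}\qquad\text{and}\qquad e^{-\alpha h_Z}\le e^3e^{-\alpha H}e^{-y/2}.
\]
Averaging~\eqref{eq:cond} and using Step 3, we obtain
\[
\Pr(|\perm(P)|\ge l)\le Q+2e^3\big(16\beta(1+H)\big)^{4g}\big(4g(1+H)\big)^{2g}e^{-\alpha H}\le\big(32g\beta(1+H)\big)^{6g}e^{-\alpha H}.
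\]
This proves~\eqref{eq:second}. If $\perm(P)$ covers $\ma$, then it belongs to $\calU_{m,n}$ and has order at least $\ell$. By~\eqref{eq:V}, both bounds apply to $V_n$ when $l\le\ell$.

\head{Proof of the smoothed impossibility part.} Let $U\in\calU_{m,n}$ have order $\ell$. Take $\vec\nu\in\Pi^{n/\ell}$ and a histogram $x$ that has probability $q$ under $\vec\nu$. Divide the agents into $\ell$ equal groups indexed by $\sigma\in U$, and give group $\sigma$ the distributions $\sigma\vec\nu$. These lie in $\Pi$ by neutrality. With probability $q^\ell$, every group $\sigma$ has histogram $\sigma x$, and then the total $\sum_{\sigma\in U}\sigma x$ is $U$-invariant. Taking the supremum over $\vec\nu$ and $x$ gives $V_n\ge Q_{n/\ell}^\ell$. \qed

\section{Appendix: Proof of Lemma~\ref{lem:D}}\label{app:D}

For $\mu\in\Pi$ with probabilities $p_1\ge p_2\ge\cdots$, write $A(\mu)=\sum_{i\ge2}\log(1+np_i)$ and $B(\mu)=-n\log(p_1+\cdots+p_n)$.

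\head{The lower bound on $H_n$.} Fix $\vec\mu\in\Pi^n$ and a histogram $x$ with probability $q>0$. The support of $x$ has at most $n$ rankings, and every vote must fall in it. Hence
\begin{equation}\label{eq:B}
-\log q\ge\frac1n\sum_jB(\mu_j).
\end{equation}

Let $(\theta_R)_{R\in\ml}$ be independent uniform angles, and let $\phi_\mu=\sum_R\mu(R)e^{i\theta_R}$. Fourier inversion and H\"older's inequality give
\[
q\le\E\prod_j|\phi_{\mu_j}|\le\prod_j\big(\E|\phi_{\mu_j}|^n\big)^{1/n}.
\]
Fix $\mu$ and number the rankings by decreasing probability. Since $|\phi_\mu|^2=1-2\sum_{a<b}p_ap_b(1-\cos(\theta_a-\theta_b))$, keeping only the pairs of opposite parity gives
\[
|\phi_\mu|^n\le\prod_{b\text{ even}}\exp\Big(-np_b\sum_{a\text{ odd}}p_a\big(1-\cos(\theta_a-\theta_b)\big)\Big).
\]
Let $w=\sum_{a\text{ odd}}p_a\ge1/2$. Given the angles with odd index, the factors are independent. By Jensen's inequality with weights $p_a/w$, the conditional mean of factor $b$ is at most
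\[
\E\,e^{-np_bw(1-\cos\theta)}\le\E\frac1{1+np_bw(1-\cos\theta)}=(1+2np_bw)^{-1/2}\le(1+np_b)^{-1/2},
\]
where $\theta$ is a uniform angle. The even indices contribute at least half of $A(\mu)$, so $\E|\phi_\mu|^n\le e^{-A(\mu)/4}$. Thus $-4\log q\ge\frac1n\sum_jA(\mu_j)$. Adding~\eqref{eq:B} gives $-5\log q\ge D_n$, and so $H_n\ge D_n/5$.

\head{The upper bound on $H_n$.} Give all agents the same distribution $\mu$, and write $A=A(\mu)$ and $B=B(\mu)$. Call an index $i\ge2$ {\em light} if $np_i<1$, and {\em heavy} otherwise. Split $A=A_{\rm light}+A_{\rm heavy}$ accordingly, and let $\gamma$ be the total probability of the light rankings. Since $\log(1+y)\ge y\log2$ on $[0,1]$, we have $A_{\rm light}\ge n\gamma\log2$.

Suppose $\gamma>1/2$. With probability $e^{-B}$, all votes are among the $n$ most likely rankings. There are at most $\binom{2n-1}n\le4^n$ histograms of this kind. So $Q_n\ge e^{-B}4^{-n}\ge e^{-B-4A}$.

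Suppose $\gamma\le1/2$. The probability that no light ranking occurs is $(1-\gamma)^n\ge4^{-n\gamma}\ge e^{-2A_{\rm light}}$. Condition on this event. The histogram is then determined by the counts of the heavy rankings, and the count of ranking $i$ has mean at most $2np_i$. A non-negative integer variable with mean at most $y$ has Shannon entropy at most $1+\log(1+y)$, by comparison with the geometric distribution. The entropy of the histogram is therefore at most
\[
\sum_{i\text{ heavy}}\big(1+\log(1+2np_i)\big)\le4A_{\rm heavy}.
\]
Hence some histogram has conditional probability at least $e^{-4A_{\rm heavy}}$, and $Q_n\ge e^{-4A}$.

In both cases $H_n\le4(A+B)$. Taking the infimum over $\mu$ proves the lemma. \qed

\section{Appendix: Proofs of Theorem~\ref{thm:explicit} and Corollary~\ref{coro}}\label{app:explicit}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Apply~\eqref{eq:second} with $l=2$ and $t=\lceil n/2\rceil\ge2$. With $H=H_{\lfloor n/2\rfloor}$, it gives
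\[
V_n\le\big(64(1+H)\big)^6e^{-H/2}\le Ce^{-3H/8}
\]
for an absolute constant $C$. Since $n\le3\lfloor n/2\rfloor$, monotonicity, subadditivity, and Lemma~\ref{lem:D} give $3H\ge H_n\ge D_n/5$. This proves the possibility part. The impossibility part follows from Theorem~\ref{thm:entropy} and $H_{n/\ell}\le H_n\le4D_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro}]
For $k\le n$ we have $p^k\le Q_k\le(np)^k$, because a histogram of $k$ votes is supported on at most $n$ rankings. Theorem~\ref{thm:entropy} therefore gives, for $2\le l\le\ell$ and $g=\lceil\log_2l\rceil$,
\begin{equation}\label{eq:p}
p^n\le V_n\le n^g(np)^{(1-1/l)(n-g-1)}.
\end{equation}

(a) Since $\prod_{i\ge2}(1+np_i)\ge1+n(1-p_1)$, we have $D_n\ge\log(1+n(1-p))$. If $n(1-p)\to\infty$, then $V_n\to0$ by Theorem~\ref{thm:explicit}. If instead $n(1-p)\le c$ along a subsequence, then $V_n\ge(1-c/n)^n\to e^{-c}$ along it.

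(b) Here $p=1/J$ with $J=\prod_{i=1}^m(1+\varphi+\cdots+\varphi^{i-1})$, and $(1+\varphi)^{m-1}\le J\le(1-\varphi)^{-m}$. For $3\le n\le J^{1/4}$, inequality~\eqref{eq:p} with $l=2$ gives
\[
J^{-n}\le V_n\le n^{n/2}J^{-(n-2)/2}\le J^{n/8-n/6}=J^{-n/24}.
\]

(c) The upper bound is~\eqref{eq:p} with $l=\ell$, because $g\le1+\log_2n=o(n)$. For the lower bound, fix $\mu\in\Pi$ and give each agent an independent, uniformly random renaming of $\mu$. The votes are then i.i.d.\ uniform, so $V_n$ is at least the probability of the event in~\eqref{eq:V} under IC. Let $U=\{\sigma_1,\ldots,\sigma_\ell\}\in\calU_{m,n}$, and divide the agents into $n/\ell$ blocks of size $\ell$. With probability $(m!)^{-(1-1/\ell)n}$, every block reports $(\sigma_1R,\ldots,\sigma_\ell R)$ for some ranking $R$ of its own. The histogram is then $U$-invariant.
\end{proof}

\end{document}
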